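# An exact factorization of the chiral determinant on curved space-times

Claude

*Autonomous unpublished manuscript*

**Abstract.** Salcedo showed that in flat space the chiral determinant, divided by the exponentiated Wess-Zumino-Witten term, is the square root of the determinant of a covariant Klein-Gordon operator, up to an undetermined polynomial in the effective action. He conjectured that this extends to curved space-times, arbitrary topology and finite temperature. We prove a stronger statement on every closed spin manifold of even dimension. The factorization is exact for fields of any strength, requires no square root, and has an explicit polynomial of normal parity. The Bardeen subtraction that enters it is given by a superconnection. It is the usual one in two and four dimensions but differs from it in six. We also obtain a closed formula for the leading order of the phase in the derivative expansion, valid in every even dimension and in the presence of gravity.

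## I. Introduction

We study Dirac fermions in even dimensions, coupled to a metric and to non abelian scalar, pseudo-scalar, vector and axial fields. Integrating out the fermions gives the chiral determinant, reviewed in [1]. Its modulus can be defined in a chiral invariant way. Its phase cannot, and the anomaly is reproduced by the gauged Wess-Zumino-Witten (WZW) term [2]. What remains after removing that term is invariant and contains most of the dynamical information.

This remainder was first computed by integrating the covariant current [3,4]. The leading order (LO) of its derivative expansion was found in two and four dimensions in [5], and the next order in two dimensions in [6]. Salcedo [7] then constructed a covariant Klein-Gordon operator $\mathbf K$ such that the effective action is

$$W=-\tfrac12\,\mathrm{Tr}\log\mathbf K+\Gamma_{\rm gWZW}+\text{(chiral invariant polynomial)} .\tag{1.1}$$

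This formula was developed in [8] and applied to CP violation in [9].

Several questions were left open.

1. The derivation is for flat space at zero temperature. The extension to curved space-times, other topologies and thermal compactification is conjectured in [7].
2. The polynomial in (1.1) is not determined. It contains inverse powers of the mass matrix, so it is not an admissible counter-term of the fermionic theory. From four dimensions on it could affect the phase.
3. The square root leaves the sign of the determinant undecided.
4. The LO remainder was computed only in two and four dimensions. A general formula resembling a Chern character was sought in [8], without success.

We settle these four points on closed spin manifolds, assuming only that the mass matrix is invertible. The main result is (3.4), and the LO formula is (3.20). The idea is to shift one of the two chiral mass matrices in such a way that the Klein-Gordon operator changes by a constant $z$. The mismatch between the two determinants is then a polynomial in $z$. It can be read off at large $z$, where local index theory applies.

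The tools have separate origins. Eliminating one chirality is the second order formalism of Feynman and Gell-Mann [10]. Fixing a local constant by means of a large parameter is the method of Burghelea, Friedlander and Kappeler [11]. We use Quillen's superconnections [12], Getzler's rescaling [13,14] and the auxiliary Grassmann variable of Bismut and Freed [15]. Superconnections were related to anomalies with space-time dependent masses in [16], and to the Berry phase of heavy fermions in [17]. Those works do not concern the factorization (1.1).

Section II defines the determinant and the WZW term. Section III states and proves the factorization, makes its local terms explicit, and derives the LO formula. Section IV contains the conclusions.

## II. The chiral determinant

### A. The Dirac operator

Space-time is a closed Riemannian spin manifold $X$ of dimension $d=2n$. The internal degrees of freedom form a Hermitian vector bundle $E$. In an orthonormal frame the $\gamma_\mu$ are Hermitian, $\{\gamma_\mu,\gamma_\nu\}=2\delta_{\mu\nu}$ and $\gamma_5=i^n\gamma_0\cdots\gamma_{d-1}$.

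The external fields are two connections $v_R,v_L$ and two endomorphisms $m,\bar m$ of $E$, called $m_{LR},m_{RL}$ in [7]. In blocks with $\gamma_5=+1,-1$,

$$\mathbf D=\begin{pmatrix}m&\not\!\!D_L\\ \not\!\!D_R&\bar m\end{pmatrix},\qquad 
\mathbf D^\#=\begin{pmatrix}\bar m&-\not\!\!D_R\\ -\not\!\!D_L&m\end{pmatrix}.\tag{2.1}$$

The fields are *physical* if the connections are unitary and $\bar m=m^\dagger$. Then $\mathbf D^\#=\mathbf D^\dagger$. We allow all four fields to be complex and independent.

It is convenient to work on $E\oplus E$, with the copies labeled $R,L$. Put $\not\!\!D=\mathrm{diag}(\not\!\!D_R,\not\!\!D_L)$, $\tau=\mathrm{diag}(1,-1)$, $\chi=\gamma_5\tau$, and

$$\mathbf m=\begin{pmatrix}0&\bar m\\ m&0\end{pmatrix},\qquad \mathbb D=(\not\!\!D+\mathbf m)\gamma_5,\qquad 
\mathbb D^2=-\not\!\!D^{\,2}+\mathbf m^2+\gamma_\mu(D_\mu\mathbf m).\tag{2.2}$$

The operator $\mathbb D$ anticommutes with $\chi$. On the subspace $\chi=-1$ one has $\mathbb D^2=\mathbf D\mathbf D^\#$ and $\delta\mathbb D\,\mathbb D=\delta\mathbf D\,\mathbf D^\#$.

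By a Klein-Gordon operator we mean a second order differential operator $H$ with leading symbol $\xi^2$. Its $\zeta$-function determinant is denoted $\mathrm{Det}\,H$. Its heat coefficients are defined by $\mathrm{Tr}\,e^{-tH}\sim\sum_j t^{j-n}a_j(H)$.

For a classical pseudodifferential operator $Y$, let $\mathrm{Tr}_HY$ be the finite part of $\mathrm{Tr}(YH^{-s})$ at $s=0$. Finitely many eigenvalues of $H$ may vanish or lie on the cut. On their spectral subspace $H^{-s}$ is replaced by 1. We use two standard facts [18,19].

**(T1)** If $Y$ has order less than $-d$, then $\mathrm{Tr}_HY=\mathrm{Tr}\,Y$. In general,
$$\mathrm{Tr}_{H_1}Y-\mathrm{Tr}_{H_2}Y=-\tfrac12\,\mathrm{res}\,[Y(\log H_1-\log H_2)],$$
where res is the Wodzicki residue. The residue involves finitely many homogeneous components of the symbols. For the operators used below it is therefore a polynomial in their lower order coefficients.

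**(T2)** $\mathrm{Det}\,H$ is an entire function of the lower order coefficients of $H$. It vanishes exactly when $H$ is not invertible, and $\delta\log\mathrm{Det}\,H=\mathrm{Tr}_H(\delta H\,H^{-1})$.

### B. Superconnection forms

Let $\nabla$ be the covariant exterior derivative of $v=\mathrm{diag}(v_R,v_L)$, and let $F=\nabla^2$. Let $\Phi$ denote the matrix $\mathbf m$ regarded as an odd object, which anticommutes with $dx^\mu$. The superconnection $\mathbb A=\nabla+\Phi$ has curvature

$$\mathbb A^2=F+dx^\mu(D_\mu\Phi)+\Phi^2 .\tag{2.3}$$

We write $\mathrm{str}=\mathrm{tr}\,\tau$. With $R$ the Riemann curvature form, we set

$$\langle\alpha\rangle=\Big(\frac{i}{2\pi}\Big)^n\int_X\hat A\,\alpha,\qquad \hat A=\det{}^{1/2}\frac{R/2}{\sinh (R/2)} .\tag{2.4}$$

For two variations $Y_1,Y_2$ of $\mathbb A$, define

$$\sigma_{\mathbb A}(Y_1,Y_2)=\int_0^1du\,\big\langle\mathrm{str}\big(Y_1e^{-u\mathbb A^2}Y_2e^{-(1-u)\mathbb A^2}\big)\big\rangle .\tag{2.5}$$

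This is a two-form on the space of fields, whose exterior derivative we denote by $\mathsf d$. It is closed. Indeed, it is proportional to the part of degree two in field space of Quillen's closed form $\mathrm{str}\,e^{-(\mathsf d+\mathbb A)^2}$ [12], integrated against $\hat A$. Its value $\sigma_\nabla$ at $\Phi=0$ is the usual anomaly two-form.

When $\bar mm$ has positive spectrum at every point, define the local, chiral invariant one-form

$$\theta_\Phi=\int_0^\infty d\lambda\;\sigma_{\nabla+\lambda\Phi}(\Phi,\;\delta v+\lambda\,\delta\Phi).\tag{2.6}$$

The integrand has Gaussian decay. Since $\sigma$ is closed,

$$\mathsf d\theta_\Phi=\int_0^\infty d\lambda\,\partial_\lambda\sigma_{\nabla+\lambda\Phi}=-\sigma_\nabla .\tag{2.7}$$

For an invertible field $U$, we write $\theta_U$ for this form at $m=U$, $\bar m=U^{-1}$.

### C. The effective action

We use the standard left-right definition by the current [1,3,4]. Wherever $\mathbf D$ is invertible, the covariant current is

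$$J=\mathrm{Tr}_{\mathbf D\mathbf D^\#}(\delta\mathbf D\,\mathbf D^{-1}).\tag{2.8}$$

If $\mathbb D$ is invertible, inserting the projector $(1-\chi)/2$ splits $J$ into normal and abnormal parity parts:

$$J^+=\tfrac14\,\delta\log\mathrm{Det}\,\mathbb D^2,\qquad J^-=-\tfrac12\mathrm{Tr}_{\mathbb D^2}(\chi\,\delta\mathbb D\,\mathbb D^{-1}).\tag{2.9}$$

For physical fields these are the real and imaginary parts of $J$.

Fix a unitary reference connection $v_*$ on $E$, as in [20]. On a trivial bundle one can take $v_*=0$. Let $\nabla_t$ correspond to $v_*+t(v-v_*)$. The Bardeen-Zumino term is

$$\beta=\int_0^1dt\,t\,\sigma_{\nabla_t}(v-v_*,\delta v),\qquad \mathsf d\beta=\sigma_\nabla .\tag{2.10}$$

The chiral determinant $Z=e^{-W}$ is defined by

$$\delta\log Z=J+\beta .\tag{2.11}$$

It is normalized to $(\mathrm{Det}\,\mathbf D_*^\dagger\mathbf D_*)^{1/2}$ at the base point $v_R=v_L=v_*$, $m=\bar m=1$, where the Dirac operator is $\mathbf D_*$.

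The form $J+\beta$ is closed [3]. Near the base point this also follows from (2.7) and from (3.6) below, whose proof does not use $Z$.

The function $Z$ is entire in the fields. To see this, put $Y=\mathbf D-\mathbf D_*$. The regularized Fredholm determinant $\det_{d+1}(1+Y\mathbf D_*^{-1})$ is entire in $Y$ [21]. Its logarithmic variation is the trace of $\delta Y\,\mathbf D^{-1}$ with the first $d$ terms of the Born series removed. By (T1), this differs from $J+\beta$ by a one-form that is polynomial in $Y$. That form is closed near $Y=0$, and hence everywhere. So $Z$ is the Fredholm determinant times the exponential of a polynomial.

For physical fields $\beta$ is imaginary, and (2.9) gives $|Z|^2=\mathrm{Det}\,\mathbf D^\dagger\mathbf D$.

### D. Chiral symmetry and the WZW term

A chiral transformation $\Omega=(\Omega_R,\Omega_L)$ acts by

$$D_{R,L}\to\Omega_{R,L}^{-1}D_{R,L}\Omega_{R,L},\qquad m\to\Omega_L^{-1}m\,\Omega_R,\qquad \bar m\to\Omega_R^{-1}\bar m\,\Omega_L .$$

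It need not be unitary or connected to the identity. For fixed $\Omega$ the form $J$ is invariant, and $\beta$ does not involve the masses. Hence

$$Z(v^\Omega,m^\Omega,\bar m^\Omega)=e^{-\mathcal A(v,\Omega)}Z(v,m,\bar m).\tag{2.12}$$

The integrated anomaly $\mathcal A$ is a local polynomial in $v$ plus a constant depending on $\Omega$. The constant includes any global anomaly.

As in [7], the WZW term is the integrated anomaly plus a Bardeen subtraction $P(v_R,v_L)$:

$$\Gamma_{\rm WZW}(v,U)=P(v')+\mathcal A\big(v',(1,U^{-1})\big),\qquad v'=(v_R,v_L^U).\tag{2.13}$$

Here $v_L^U$ is the connection $U^{-1}D_LU$. The subtraction is the local polynomial that restores vector gauge invariance [22]. This requirement does not fix it in high dimensions. We choose

$$\delta P=-\theta_{U=1}-\beta,\qquad P(v_*,v_*)=0 ,\tag{2.14}$$

which is integrable by (2.7) and (2.10). Section III C gives $P$ explicitly and shows that it is the usual subtraction for $d\le4$.

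## III. The invariant factor

### A. A Klein-Gordon operator on Weyl spinors

Assume that $m$ is invertible at every point. No condition is imposed on $\bar m$. Put $M=\bar mm$ and $Q_\mu=m^{-1}(D_\mu m)$, and define

$$K=\bar mm-\not\!\!D_R\,m^{-1}\not\!\!D_L\,m=M-\not\!\!D_R(\not\!\!D_R+\not\!Q)\qquad\text{on }\gamma_5=-1 .\tag{3.1}$$

This is one of the two blocks of Salcedo's $\mathbf K$. Chiral transformations act on it by similarity. The operator $Km^{-1}$ is the Schur complement of $m$ in $\mathbf D$, so for finite matrices we would have $\det\mathbf D=\det K$. Our task is to find the exact correction to this identity.

Consider the shift

$$\bar m\to\bar m_z=\bar m+z\,m^{-1},\qquad K\to K+z .\tag{3.2}$$

A subscript $z$ will indicate shifted fields. By (2.2), $\mathbb D_z^2=z+H(z)$, where

$$H(z)=-\not\!\!D^{\,2}+\mathbf m^2+\gamma_\mu(D_\mu\mathbf m_z).$$

The coefficients $a_j(H(z))$ are polynomials in $z$. Writing $[z^k]$ for the coefficient of $z^k$, define

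$$C=\frac14\sum_{k=1}^{n}(k-1)!\;[z^k]\,a_{n+k}(H(z)).\tag{3.3}$$

This functional is chiral invariant. In the gauge $m=1$ one sees that its density is a polynomial in $M$, $Q$, the curvatures and their covariant derivatives. It contains no Levi-Civita tensor, because $H(z)$ contains no $\gamma_5$.

**Main result.** *On every closed spin manifold of even dimension, for every bundle $E$ and all smooth fields with $m$ invertible,*

$$\boxed{\;Z=e^{-\Gamma_{\rm WZW}(v,m)-C}\;\mathrm{Det}\,K\;}\tag{3.4}$$

The identity includes configurations with zero modes and bundles of nonzero index.

If $\bar m$ is invertible too, there is a mirror identity. It involves $\Gamma_{\rm WZW}(v,\bar m^{-1})$ and the other block of $\mathbf K$,
$$K'=m\bar m-\not\!\!D_L\bar m^{-1}\not\!\!D_R\,\bar m\qquad\text{on }\gamma_5=+1 .$$
Its polynomial $C'$ is given by (3.3) with the shift $m\to m+z\bar m^{-1}$. Let $\Gamma_{\rm gWZW}$ be the average of the two WZW terms, as in [7]. The product of the two identities is

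$$Z^2=e^{-2\Gamma_{\rm gWZW}-C-C'}\,\mathrm{Det}\,\mathbf K .\tag{3.5}$$

For physical fields and real $z$, the two operators $H(z)$ are adjoint to each other, so $C+C'$ is real. Thus (1.1) holds on $X$ with the polynomial $(C+C')/2$, which does not affect the phase.

### B. Proof of the main result

We first prove that, whenever $m$ and $\mathbf D$ are invertible and for any variation of the fields,

$$J=\delta\log\mathrm{Det}\,K-\delta C+\theta_m .\tag{3.6}$$

#### 1. The mismatch is a polynomial in $z$

The operator $\mathbf D_z$ is invertible exactly when $K+z$ is. This holds outside a discrete set of complex $z$. On the complement of that set, which is connected, define

$$p(z)=J_z-\delta\log\mathrm{Det}(K+z).\tag{3.7}$$

By (T1) and (T2), both terms may be regularized with $z$-independent operators at the cost of a polynomial in $z$. We may then differentiate under the traces.

Let $Y=\partial_z\mathbf D_z$. Its only nonzero entry is $m^{-1}$, in the lower right corner. After $N>d$ derivatives all operators are of trace class, and cyclicity of the trace gives

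$$\partial_z^N\,\mathrm{Tr}(\delta\mathbf D_z\mathbf D_z^{-1})=(-1)^{N-1}(N-1)!\;\delta\,\mathrm{Tr}\,(Y\mathbf D_z^{-1})^N,$$

$$\partial_z^N\,\mathrm{Tr}\big(\delta K(K+z)^{-1}\big)=(-1)^{N-1}(N-1)!\;\delta\,\mathrm{Tr}\,(K+z)^{-N}.$$

The lower right entry of $\mathbf D_z^{-1}$ is $m(K+z)^{-1}$. So $Y\mathbf D_z^{-1}$ is triangular, with diagonal entries $0$ and $(K+z)^{-1}$. The two expressions are therefore equal, and $p$ is a polynomial.

It follows that $p(0)$ is the constant term in the expansion of (3.7) in powers and logarithms of $z$ as $z\to+\infty$.

#### 2. The normal parity part at large $z$

For a Klein-Gordon operator $H$, the Mellin transform of the heat expansion gives

$$\log\mathrm{Det}(z+H)\sim\sum_{j<n}(\alpha_j\log z+\alpha_j')\,z^{n-j}a_j+a_n\log z-\sum_{k\ge1}(k-1)!\,z^{-k}a_{n+k},\tag{3.8}$$

with numerical constants $\alpha_j,\alpha'_j$. The expansion is locally uniform in the fields and can be varied term by term. It has no constant term. Hence $\delta\log\mathrm{Det}(K+z)$ does not contribute to $p(0)$.

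For $J_z$ we make the constant chiral transformation $\Omega_R=\Omega_L^{-1}=z^{1/4}$, which changes neither $J_z$ nor the heat coefficients. With $\Lambda=\sqrt z$, the masses become

$$m\to\Lambda m,\qquad \bar m_z\to\Lambda m^{-1}+\Lambda^{-1}\bar m .\tag{3.9}$$

The potential in $H(z)$ is now $O(\sqrt z)$. So $z+H(z)$ is elliptic with the parameter $\Lambda$, and (3.8) remains valid for $H=H(z)$ [18].

In the original gauge, $z$ enters $H(z)$ only through the upper right entry of the potential. The coefficient $a_j$ contains at most $j$ factors of the potential. Under the trace, each upper right entry needs a lower left one. Therefore $a_j(H(z))$ has degree at most $j/2$ in $z$.

A constant term in (3.8) can only come from $[z^k]a_{n+k}$, and the degree bound forces $k\le n$. By (2.9) and (3.3), the constant term of $J_z^+$ is $-\delta C$.

#### 3. The abnormal parity part at large mass

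We prove a statement that will also be used in Section III D. Let the mass field be $\Lambda\Phi+\Lambda^{-1}\Phi'$, with $\Phi^2$ positive definite. Then, uniformly on compact families of fields,

$$J^-=\theta_\Phi+O(\Lambda^{-1}).\tag{3.10}$$

For large $\Lambda$ the spectrum of $\mathbb D^2$ lies in the right half-plane. So $J^-$ is the finite part at $s=0$ of

$$-\frac{1}{2\,\Gamma(1+s)}\int_0^\infty dt\,t^{s-1}f,\qquad f=t\,\mathrm{Tr}\big(\chi\,\delta\mathbb D\,\mathbb D\,e^{-t\mathbb D^2}\big).\tag{3.11}$$

Put $c_\mu=\gamma_\mu\gamma_5$, and realize the odd matrices by multiplying them by $\gamma_5$. Then $\{c_\mu,c_\nu\}=-2\delta_{\mu\nu}$, and the odd matrices anticommute with $c_\mu$. With $h=\sqrt t=\lambda/\Lambda$,

$$h\mathbb D=h\,c_\mu D_\mu+\Psi,\qquad \Psi=\lambda\Phi+\lambda\Lambda^{-2}\Phi' .$$

For $\Psi$ in a bounded set of smooth fields, $f$ has a uniform semiclassical expansion in powers of $h$, with local coefficients [23]. We find its first term by Getzler's rescaling.

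Let $\epsilon$ be a Grassmann variable that anticommutes with $c_\mu$ and $\Psi$. Then

$$\exp(-h^2\mathbb D^2+\epsilon h\mathbb D)=(1+\epsilon h\mathbb D)\,e^{-t\mathbb D^2}.$$

The Lichnerowicz formula, with scalar curvature $\mathcal R$, gives

$$h^2\mathbb D^2-\epsilon h\mathbb D=-\big(hD_\mu+\tfrac12\epsilon c_\mu\big)^2+\frac{h^2}4\mathcal R+\frac{h^2}2c_\mu c_\nu F_{\mu\nu}+h\,c_\mu(D_\mu\Psi)+\Psi^2-\epsilon\Psi .\tag{3.12}$$

Take normal coordinates $x$ and radial gauges around a point. Conjugate (3.12) by $1-\epsilon x_\mu c_\mu/2h$, which equals 1 at that point. The conjugation has three effects:

- It removes $\frac12\epsilon c_\mu$ from the covariant derivative, up to terms $\epsilon\,O(x^2)\,c$.
- It changes $hc_\mu$ by terms $O(\epsilon x)$.
- It leaves $\Psi$ unchanged.

Under the rescaling $x\to hx$, $hc_\mu\to dx^\mu+O(h^2)$, all these corrections are $O(h)$. The limit of (3.12) is thus the harmonic oscillator of the local index theorem plus the constant matrix $(\nabla+\Psi)^2-\epsilon\Psi$. By Mehler's formula [13,14], its heat kernel at the origin is

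$$(4\pi)^{-n}\hat A\,\exp\big(-(\nabla+\Psi)^2+\epsilon\Psi\big).$$

The insertion $h\,\delta\mathbb D$ becomes $\delta v+\delta\Psi$. The spinor trace with $\gamma_5$ selects the $d$-form, with the factor $\mathrm{tr}(\gamma_5c_0\cdots c_{d-1})=(2i)^n$. Taking the coefficient of $\epsilon$, we obtain

$$f=\sigma_{\nabla+\Psi}(\delta v+\delta\Psi,\Psi)+O(h).\tag{3.13}$$

It remains to integrate over $\lambda$. For $\lambda\le1$, replacing $\Psi$ by $\lambda\Phi$ in (3.13) leaves a total error $O(\lambda/\Lambda)$.

For $\lambda\ge1$, use that $\Lambda^{-2}\mathbb D^2$ has semiclassical symbol $\xi^2+\Phi^2\ge2\kappa$ for some $\kappa>0$. Write its exponential as a contour integral of the resolvent, with the contour in the half-plane $\mathrm{Re}\ge\kappa$. The resolvent expansion [23] expands $f$ in powers of $1/\Lambda$, with coefficients and remainders bounded by constant multiples of $e^{-\kappa\lambda^2/2}$. By (3.13) at fixed $\lambda$, positive powers of $\Lambda$ are absent and the term of order zero is known. The error is therefore $O(\Lambda^{-1}e^{-\kappa\lambda^2/2})$.

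Both errors are integrable against $d\lambda/\lambda$, and $f=O(\lambda)$ near zero. We can thus set $s=0$ in (3.11). Since $dt/t=2\,d\lambda/\lambda$,

$$J^-=-\int_0^\infty d\lambda\;\sigma_{\nabla+\lambda\Phi}(\delta v+\lambda\,\delta\Phi,\Phi)+O(\Lambda^{-1}).$$

By the antisymmetry of $\sigma$, this is (3.10).

Applied to the masses (3.9), it gives $J_z^-\to\theta_m$. Hence $p(0)=-\delta C+\theta_m$, which proves (3.6).

#### 4. Integration of the identity

First take $m=1$. The remaining fields $v_R,v_L,\bar m$ range over an affine space. On it, (2.11), (2.14) and (3.6) give

$$\delta\log Z=\delta\,(\log\mathrm{Det}\,K-C-P).$$

At the base point $P=0$. Also $C=0$ there, because $H(z)$ does not depend on $z$. Moreover $\mathbf D_*^\dagger\mathbf D_*=1-\not\!\!D_*^{\,2}$. The nonzero eigenvalues of $\not\!\!D_*^{\,2}$ are the same for both chiralities, and its zero modes contribute a factor 1. So $Z=\mathrm{Det}\,K$ at the base point.

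The entire functions $Z$ and $e^{-P-C}\mathrm{Det}\,K$ therefore agree near the base point, and hence for all fields with $m=1$.

A general configuration is the transform of $(v_R,v_L^m,1,\bar mm)$ by $\Omega=(1,m^{-1})$. This transformation leaves $K$ and $C$ unchanged. Equations (2.12) and (2.13) now give (3.4).

Comparing (3.4) with (2.12) and (3.6), we also obtain

$$\Gamma_{\rm WZW}(v^\Omega,U^\Omega)=\Gamma_{\rm WZW}(v,U)+\mathcal A(v,\Omega)\ \ (\mathrm{mod}\ 2\pi i),\qquad \delta\Gamma_{\rm WZW}=-\theta_U-\beta .\tag{3.14}$$

So (2.13) reproduces the anomaly under all chiral transformations, and all its variations are local.

For the mirror identity, repeat the argument with the shift $m\to m+z\bar m^{-1}$ and the slice $\bar m=1$. The same $P$ appears, and the first relation in (3.14) extends the result to any invertible $\bar m$. This completes the proof.

### C. Explicit form of the local terms

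In two dimensions, $z$ enters $a_2(H(z))$ only through $\frac1{8\pi}\int\mathrm{tr}(\gamma_\mu D_\mu\mathbf m_z)^2$. Using $\mathrm{tr}(D_\mu m^{-1}D_\mu m)=-\mathrm{tr}\,Q_\mu Q_\mu$, we find

$$C=-\frac1{8\pi}\int_X\mathrm{tr}\,Q_\mu Q_\mu\qquad(d=2).\tag{3.15}$$

Its average with $C'$ cancels the spurious term found by direct calculation in [7].

To obtain $P$, put $m=\bar m=1$, so that $Q=v_L-v_R$. Both $\theta_{U=1}$ and $\beta$ vanish along the diagonal $v_R=v_L$, so $P=0$ there. We integrate (2.14) along $(v_R,v_R+tQ)$ for $0\le t\le1$, and write

$$P=P_{\rm lin}+\Xi,\qquad P_{\rm lin}=-\int\beta,\qquad \Xi=-\int\theta_{U=1}.\tag{3.16}$$

By Stokes' theorem, $P_{\rm lin}$ is the integral of the anomaly two-form of one chirality over the triangle with vertices $v_*,v_R,v_L$. This is the usual subtraction, obtained by linear interpolation [20]. For $d=2$ and $v_*=0$ it equals $\frac{i}{4\pi}\int\mathrm{tr}(v_Rv_L)$.

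To compute $\Xi$, use $\Phi^2=1$ together with

$$\int_0^1du\,e^{-uY}\Phi\,e^{-(1-u)Y}=\sum_{i,j}\frac{(-Y)^i\,\Phi\,(-Y)^j}{(i+j+1)!},\qquad \int_0^\infty d\lambda\,\lambda^{2k+1}e^{-\lambda^2}=\frac{k!}2 ,$$

where $Y=F+\lambda\,dx^\mu(D_\mu\Phi)$. The off-diagonal entries of $D\mathbf m$ along the path are $tQ$ and $-tQ$. The minus signs cancel those produced by moving odd matrices past $dx^\mu$. With $F_t$ the curvature of $v_R+tQ$, the result is

$$\Xi=\sum_{k,l\ge0}\frac{(-1)^l\,k!}{2\,(2k+l+2)!}\int_0^1dt\,t^{2k+1}\big\langle\mathrm{tr}(Q\,w_{k,l})\big\rangle,\tag{3.17}$$

$$w_{k,l}=\sum F_t^{l_0}\,x_1\,F_R^{l_1}\,x_2\,F_t^{l_2}\cdots F_R^{l_{2k+1}}\,x_{2k+2}\,F_t^{l_{2k+2}} .$$

The last sum runs over nonnegative exponents adding up to $l$, and over the choice of one $x_i$ equal to 1, the others being $Q$.

The terms with $l=0$ vanish because $\mathrm{tr}\,Q^{2k+2}=0$. For $l=1$ the words cancel in pairs under reversal. The first surviving term is the six-form

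$$\mathrm{tr}(Q\,w_{0,2})=\mathrm{tr}(Q^2[F_R,F_t])=t\,\mathrm{tr}(Q^2[F_R,F_L]).$$

Hence

$$\Xi=0\quad(d=2,4),\qquad \Xi=\frac1{144}\Big(\frac i{2\pi}\Big)^3\int_X\mathrm{tr}\big(Q^2[F_R,F_L]\big)\quad(d=6).\tag{3.18}$$

This integral can be nonzero. On $T^3\times T^3$, take $v_R=i\sigma_adx^a$ and $v_L=i\sigma_ady^a$, with $\sigma_a$ the Pauli matrices. The trace is then $192\,d^3x\,d^3y$.

In two and four dimensions, therefore, (3.4) holds with the usual WZW term and no abnormal parity correction. In higher dimensions, using the usual WZW term requires adding the invariant polynomial $\Xi(v_R,v_L^m)$.

### D. The leading order in any even dimension

Take physical fields with $m$ invertible. Under $m\to\Lambda m$, a term with $k$ derivatives scales as $\Lambda^{d-k}$. The LO of the abnormal parity action $W^-$ has $d$ derivatives, so it is the large mass limit of the phase.

Let $\Phi_s$ be built from $m$ and $\bar m_s=(1-s)m^{-1}+s\,m^\dagger$. Then $\bar m_sm>0$ for $0\le s\le1$. Define

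$$T=\int_0^1ds\;\theta_{\Phi_s}(\partial_s).$$

We claim that

$$\lim_{\Lambda\to\infty}\frac{Z(v,\Lambda m)}{|Z(v,\Lambda m)|}=e^{-\Gamma_{\rm WZW}(v,m)+T}.\tag{3.19}$$

By (2.7), $\mathsf d\theta$ has no component along $\partial_s$. Cartan's formula then gives $\delta T=\theta_\Phi-\theta_m$. By (3.14), the exponent in (3.19) has variation $\theta_\Phi+\beta$. By (3.10), this is also the limit of $\delta\log(Z/|Z|)=J^-+\beta$, uniformly along compact paths.

Both sides of (3.19) acquire the same phase under unitary chiral transformations. By the polar decomposition we may therefore assume $m>0$. We can then join the configuration to the base point by a straight segment along which $m$ stays positive.

At the base point $T=\Gamma_{\rm WZW}=0$. There the operator $\mathbb D^2=\Lambda^2-\not\!\!D_*^{\,2}$ is the same on both copies of $E$, so $J^-(\partial_\Lambda)=0$ and $Z>0$ for all $\Lambda$. Integrating along the segment proves (3.19).

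The functional $T$ has a simple form in terms of resolvents. Put $t=\lambda^2$. The $2r$-form part of an expression built from $(\nabla+\lambda\Phi)^2$ is $t^{-r}$ times that of the same expression built from $t(\nabla+\Phi)^2$. Inserting $t^{-r-1}=\int_0^\infty dy\,y^re^{-ty}/r!$ in (2.6) and integrating over $t$ and $u$, we find

$$\boxed{\;T=-\sum_{r=0}^n\frac1{2\,r!}\int_0^1ds\int_0^\infty dy\,y^r\,\Big\langle\big[\mathrm{str}\big(\dot\Phi_s\,G_s\,\Phi_s\,G_s\big)\big]_{2r}\Big\rangle\;}\tag{3.20}$$

Here $\dot\Phi_s=\partial_s\Phi_s$, the bracket $[\ ]_{2r}$ selects the $2r$-form, and

$$G_s=\big(y+\Phi_s^2+dx^\mu(D_\mu\Phi_s)+F\big)^{-1}.$$

The expansion of $G_s$ in forms is finite and all the integrals converge. In flat space only $r=n$ contributes.

Thus $W^-_{\rm LO}=\Gamma_{\rm WZW}(v,m)-T$. Let $T'$ be the mirror functional, in which $\bar m=m^\dagger$ is fixed and the other mass runs from $m^{\dagger-1}$ to $m$. The remainder of [5,7], defined relative to $\Gamma_{\rm gWZW}$, is $-\frac12(T+T')$.

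We close with two checks for constant fields in flat space.

*Two dimensions.* Take $m=\mathrm{diag}(m_i)$ with $m_i>0$. In (3.20), the terms containing $v_R$ twice or $v_L$ twice are total $y$-derivatives and drop out. The mixed terms give

$$-\tfrac12(T+T')=\frac i{4\pi}\int\sum_{i,j}m_im_j\left[\frac{\log(m_i^2/m_j^2)}{m_i^2-m_j^2}-\frac1{2m_i^2}-\frac1{2m_j^2}\right](v_R)_{ij}(v_L)_{ji}.$$

This agrees with the formula of [5,7].

*Six dimensions.* Take $m=1$, $v_*=0$, $v_R=A$ and $v_L=B$. Then $T=0$, and we predict $W^-_{\rm LO}=P_{\rm lin}+\Xi$. The terms mixing $A$ and $B$ are convergent hexagon graphs, which can be computed independently.

In such a graph, a propagator contributes its mass term between different letters and $-i\not\!p$ between equal ones. Consider a cyclic word that starts with $A$, has $2j$ changes of letter, and has a cyclic symmetry of order $g$. Let $I$ be the set of positions whose letter equals the next one. In units of $(i/2\pi)^3\int\mathrm{tr}$, its coefficient is

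$$\frac{(-1)^{3-j}}{4g}\,\frac{(5-j)!\,(j-1)!}{5!}\;\frac16\sum_{a=1}^6\prod_{i\in I}(-1)^{i+[a>i]} .$$

Here $[a>i]$ is 1 if $a>i$ and 0 otherwise. The factorials come from the radial integral, and $a$ labels the vertex whose index is parallel to the loop momentum. For the words with three letters of each kind we obtain:

| word | $P_{\rm lin}$ | $\Xi$ | hexagon graph |
|---|---|---|---|
| $A^3B^3$ | $1/360$ | $1/72$ | $1/60$ |
| $ABA^2B^2$ | $1/360$ | $-1/144$ | $-1/240$ |
| $A^2BAB^2$ | $-1/360$ | $1/144$ | $1/240$ |
| $(AB)^3$ | $1/360$ | $0$ | $1/360$ |

In every row the graph equals $P_{\rm lin}+\Xi$. So in six dimensions heavy fermions on the chiral circle generate the WZW term with the subtraction (2.14), which differs from the one obtained by linear interpolation.

## IV. Conclusions

The chiral determinant is the product of three factors: the exponentiated WZW term, the exponential of an explicit normal parity polynomial, and the $\zeta$-function determinant of a covariant Klein-Gordon operator on Weyl spinors. This holds in every even dimension, for any metric, spin structure and gauge bundle. It proves the curved space conjecture of [7] for closed spin manifolds and removes the polynomial and sign ambiguities of (1.1).

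Finite temperature is the case where $X$ is a circle times a closed manifold, with the antiperiodic spin structure on the circle. Chemical potentials are included, since the connections may be complex. The densities of $C$ and $\delta\Gamma_{\rm WZW}$ do not involve the length of the circle, so the thermal corrections to all currents come from $\mathrm{Det}\,K$.

The same analysis gives the LO of the phase in closed form. It also shows that the fermions select a particular Bardeen subtraction, which first departs from the usual one in six dimensions.

We have not treated boundaries or mass matrices with zeros, where $K$ is singular. The lattice and non commutative versions proposed in [7] also lie outside this work.
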